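\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tp}{\operatorname{top}}

\title{Extractors for small bit-fixing sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(N,k)$-bit-fixing source is a random string of $N$ bits in which $k$ bits are uniform and independent and the others are constant. It is zero-fixing if all the constants are~$0$. Pudl\'ak and R\"odl proved that, for every fixed $l$, one can extract $\Omega(k)$ bits from zero-fixing sources with $k\geq\log^{(l)}N$, where $\log^{(l)}$ is the $l$-times iterated logarithm. For bit-fixing sources with $k=o(\log\log N)$ they left the problem open.

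We extend their theorem to all bit-fixing sources. There is an absolute constant $C$ such that, whenever $k\geq\log^{(l)}N$, one can extract $m=\lfloor k/C^l\rfloor$ bits with error $2^{-m}$. The extractor is computable in polynomial time for all $k\leq\log\log N$.

The same method shows that the two-color Ramsey number of daisies with petals of size $r$ and unrestricted kernel grows at least as a tower of height $\log r-O(1)$. This answers two questions of Pudl\'ak, R\"odl and Sales.
\end{abstract}

\section{Introduction}

A deterministic extractor for a class of distributions is a single function that turns every distribution of the class into almost uniform bits. Bit-fixing sources form one of the oldest such classes~\cite{CGH}. An adversary fixes all but $k$ of $N$ bits, the remaining bits are random, and the extractor is not told which bits these are. When $k$ is very small compared with $N$, the existence of an extractor becomes a question of Ramsey theory. We first describe our results in terms of extractors, and turn to Ramsey theory in Section~\ref{s-ramsey}.

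Kamp and Zuckerman~\cite{KZ} showed that $(\frac12-o(1))\log k$ bits can be extracted however large $N$ is. Cohen and Shinkar~\cite{CS} proved that this is optimal when $N$ is a sufficiently high tower in terms of~$k$. At the other end of the range, almost all of the entropy can be extracted in polynomial time when $k$ is polylogarithmic in $N$~\cite{GRS,Rao}, and even when $k=\widetilde O(\log N)$~\cite{DF}. In quasipolynomial time this is possible down to $k=(1+o(1))\log\log N$~\cite{CS}. Below $\log\log N$ the union bound for a random function fails.

Cohen and Shinkar also introduced zero-fixing sources, in which the adversary may fix bits only to~$0$. For these, Pudl\'ak and R\"odl~\cite{PR} went far below $\log\log N$. Their main theorem gives, for every fixed $l$ and $k\geq\log^{(l)}N$, an extractor with $\Omega(k)$ output bits and error $2^{-\Omega(k)}$. It is computable in polynomial time when $k\leq\beta\log\log N/\log\log\log N$, for a constant $\beta>0$. Their extractor, like the related colorings in~\cite{PR2}, reads blocks of consecutive ones of the input, so the analysis breaks down if the adversary can put fixed ones between the random bits. They named the case of small bit-fixing sources as the main open problem. To our knowledge, for $k=o(\log\log N)$ no bit-fixing extractor with more than $O(\log k)$ output bits was known to exist.

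We solve this problem. Theorem~\ref{t-main} extracts $\lfloor k/C^l\rfloor$ bits, with exponentially small error, from every bit-fixing source with $k\geq\log^{(l)}N$. It also extends the range of polynomial time computability to $k\leq\log\log N$. Since $C$ is an absolute constant, $l$ may grow with $N$. For example, we get $k^{1-o(1)}$ bits as soon as $k=2^{\omega(\log^*N)}$. The extracted fraction decreases exponentially with $l$ both here and in~\cite{PR}, but our base $C$ is much larger.

The extractor is constructed in Section~\ref{s-extractor}. As in~\cite{PR}, it is an explicit condenser followed by a function that exists by a counting argument. The coordinates of our condenser are homogeneous polynomials over $\F$, and the fixed ones change only their terms of lower degree. Pudl\'ak, R\"odl and Sales~\cite{PRS} used this observation to show that a certain coloring is not constant on all the low layers of any large subcube. We need two stronger properties. The terms of top degree must by themselves force a linear amount of min-entropy. The degree must also be so small that the number of possible output distributions, which does not depend on $N$, permits a union bound.

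To obtain these properties we pass repeatedly from the leaves of a binary tree to its levels, as in the stepping-up lemma~\cite{EHR,GrRS} and the first construction of~\cite{PR}. If the random bits reach many different levels, we continue on an exponentially shorter sequence. Otherwise many levels are repeated. We use the repetitions to tell two kinds of variables apart, and then use commutators to produce many kinds. The last step adapts the Gr\"obner basis that Aval, F.~Bergeron and N.~Bergeron found for the ideal of quasi-symmetric polynomials~\cite{AB,ABB}.

In Section~\ref{s-daisies} we apply the same substitutions to a single polynomial of bounded degree. This gives tower-type lower bounds on the Ramsey numbers of daisies.

\section{Notation and definitions}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Let $\exp^0(x)=x$ and $\exp^{i+1}(x)=2^{\exp^i(x)}$. The inequality $k\geq\log^{(l)}N$ means $N\leq\exp^l(k)$, and $\log^*N$ is the least $l$ with $N\leq\exp^l(1)$. For $1\leq d\leq n$ we use the estimate $\binom n{\leq d}:=\sum_{i\leq d}\binom ni\leq(en/d)^d$. We use Chernoff's bound in the following form: a sum of independent $0$--$1$ variables with mean at least $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

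\subsection{Sources and extractors}

A distribution has \emph{min-entropy} at least $H$ if every point has probability at most $2^{-H}$. The \emph{statistical distance} of distributions $\mu$ and $\nu$ is $\max_A(\mu(A)-\nu(A))$, the maximum over all events $A$.

\begin{definition}
An \emph{$(N,k)$-bit-fixing source} is a random string in $\{0,1\}^N$ that is uniform on the coordinates in some set $V$ with $|V|=k$, and constant on the other coordinates. A map $F:\Omega\to\{0,1\}^m$ is an \emph{$\epsilon$-extractor} for a family of distributions on $\Omega$ if the image of each of them under $F$ is within statistical distance $\epsilon$ of the uniform distribution.
\end{definition}

The following counting argument is standard.

\begin{lemma}\label{l-random}
Let $m\geq1$ and $H\geq8m$. Let $\cX$ be a family of at most $2^{2^{H/2}}$ distributions on a finite set $\Omega$, each of min-entropy at least $H$. Then $\cX$ has a $2^{-m}$-extractor with $m$ output bits. If all probabilities are multiples of $2^{-k}$, such an extractor can be found from the list $\cX$ in time polynomial in $|\Omega|$, $|\cX|$, $2^{2^m}$ and $2^k$.
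\end{lemma}

\begin{proof}
Choose $F$ uniformly at random. Call a pair $\mu\in\cX$, $A\subseteq\{0,1\}^m$ bad if $\mu(F^{-1}(A))>2^{-m}|A|+2^{-m}$. Since $\sum_x\mu(x)^2\leq2^{-H}$, Hoeffding's inequality shows that a given pair is bad with probability at most $e^{-2\cdot2^{H-2m}}\leq e^{-2\cdot2^{H/2}}$. There are at most $2^{2\cdot2^{H/2}}$ pairs, so the expected number of bad pairs is less than~$1$.

For the algorithm, fix the values of $F$ one at a time without increasing the conditional expectation of this number. The quantity $\mu(F^{-1}(A))$ is a sum of at most $2^k$ independent terms, each a multiple of $2^{-k}$. Hence the conditional probabilities can be computed exactly by dynamic programming.
\end{proof}

\subsection{Terms of top degree}

Let
\[
\Lambda_n:=\F[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2).
\]
This graded algebra has the basis $u_S=\prod_{p\in S}u_p$, $S\subseteq[n]$. The square of every linear form is zero, so any basis of the linear forms can be taken as a new set of variables. For a family $\cF\subseteq\Lambda_n$, let $(\cF)$ be the ideal it generates, and put
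\[
\rho(\cF):=2^{-n}\dim\Lambda_n/(\cF).
\]
Clearly $\rho(\cF)\leq1$, and enlarging $\cF$ does not increase $\rho(\cF)$. The next lemma is a standard form of the polynomial method; compare~\cite{Smo}.

\begin{lemma}\label{l-fiber}
Let $P_1,P_2,\dots$ be multilinear polynomials over $\F$ that are constant on a set $Z\subseteq\{0,1\}^n$. Suppose that $\deg P_i\leq d_i$, where $d_i\geq1$, and let $\bar P_i\in\Lambda_n$ be the part of $P_i$ of degree $d_i$. Then $|Z|\leq\dim\Lambda_n/(\bar P_1,\bar P_2,\dots)$.
\end{lemma}

\begin{proof}
Choose monomials that form a basis of the quotient. We show that they span all functions on $Z$. Let $\mu$ be a monomial of degree $d$. In $\Lambda_n$ we have $\mu=f+\sum_ig_i\bar P_i$, where $f$ is a sum of chosen monomials and $g_i$ is zero or homogeneous of degree $d-d_i$. Let $c_i$ be the value of $P_i$ on $Z$. As a function on $\{0,1\}^n$, the polynomial $\mu-f-\sum_ig_i(P_i-c_i)$ has degree less than $d$. On $Z$ it equals $\mu-f$. The claim follows by induction on $d$.
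\end{proof}

A family $y=(y_p)$ is \emph{free of size $n$} if it lies in $\Lambda_n$, $n$ of its entries are the $n$ variables, and the other entries are zero. Its \emph{support} is the set of indices of the nonzero entries.

We apply Lemma~\ref{l-fiber} through the following observation. Let $P\in\F[x_1,\dots,x_N]$ be homogeneous of degree $d$, and fix the bits outside $V$ to arbitrary constants. The resulting function on $\{0,1\}^V$ has degree at most $d$, and
\begin{equation}\label{e-top}
\text{its part of degree $d$ is $P(y)$, where $y$ is free with support $V$.}
\end{equation}
Indeed, a monomial that contains a fixed variable or a repeated variable loses degree. In particular, $P(y)$ does not depend on the constants.

We estimate $\rho$ by two operations. A \emph{substitution} is a surjective homomorphism $\Lambda_n\to\Lambda_{n'}$ that maps variables to linear forms, possibly zero.

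\begin{lemma}\label{l-subst}
If $\phi$ is a substitution, then $\rho(\cF)\leq\rho(\phi(\cF))$.
\end{lemma}

\begin{proof}
After a change of variables, $\phi$ sets $n-n'$ variables to zero. Let $u$ be a variable and $A$ a quotient of $\Lambda_n$. Since $u^2=0$, multiplication by $u$ maps $A/uA$ onto $uA$. Hence $\dim A\leq2\dim A/uA$. Apply this $n-n'$ times.
\end{proof}

The second operation treats disjoint monomials as new variables.

\begin{lemma}\label{l-monomials}
Let $U_1,\dots,U_n\in\Lambda_{n'}$ be monomials of degrees $d_1,\dots,d_n\geq1$, no two of which share a variable. For $f\in\Lambda_n$, let $f(U)$ be the result of replacing each $u_j$ by $U_j$. Let $\cF\subseteq\Lambda_n$.
\begin{enumerate}
\item Let $J\subseteq[n]$ contain each $j$ independently with probability $2^{1-d_j}$. Let $\cF_J$ be the family, in the variables $u_j$ with $j\in J$, obtained from $\cF$ by setting the other variables to zero. Then $\rho(\cF(U))=\mathbb E\,\rho(\cF_J)$.
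\item If $f(U)\in(\cF(U))$, then $f\in(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $U_j$ generate a subalgebra $A\cong\Lambda_n$. As an $A$-module, $\Lambda_{n'}$ is the direct sum of the modules $A\mu$, where $\mu$ ranges over the monomials divisible by no $U_j$. The ideal $(\cF(U))$ is the direct sum of the modules $\cF(U)A\mu$. Taking $\mu=1$ gives the second statement.

Let $J(\mu)$ be the set of $j$ such that $U_j$ shares no variable with $\mu$. Then $A\mu$ is isomorphic to $A/(U_j:j\notin J(\mu))$. Thus $\rho(\cF(U))$ is the average of $\rho(\cF_{J(\mu)})$ with weights proportional to $\dim A\mu$. To sample from these weights, choose a uniformly random monomial of $\Lambda_{n'}$ and take the summand containing it. Then $j\in J(\mu)$ exactly when the random monomial contains all or none of the variables of $U_j$. These events are independent and have probabilities $2^{1-d_j}$.
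\end{proof}

When using the first statement, we say that $U_j$ \emph{survives} if $j\in J$.

\section{Bit-fixing sources and Ramsey theory}\label{s-ramsey}

Identify binary strings with subsets of $[N]$. An extractor for $(N,k)$-bit-fixing sources is then a coloring of these subsets in which the colors are almost equally frequent on every family $\{U\cup X:X\subseteq V\}$, where $U\cap V=\emptyset$ and $|V|=k$. The layers of such families were studied by Bollob\'as, Leader and Malvenuto~\cite{BLM}.

\begin{definition}
An \emph{$(r,k)$-daisy} with \emph{kernel} $U$ is a family $\{U\cup X:X\subseteq V,\ |X|=r\}$, where $U\cap V=\emptyset$ and $|V|=k$. Let $D_r(k)$ be the least $N$ such that every coloring of the subsets of $[N]$ with two colors has a monochromatic $(r,k)$-daisy.
\end{definition}

The number $D_r(k)$ is at most the Ramsey number for $r$-tuples, so $D_r(k)\leq\exp^{r-1}(O_r(k))$. Pudl\'ak, R\"odl and Sales~\cite{PRS} proved $D_r(k)\geq2^{c_rk^{r-1}}$ for some $c_r>0$. Tower-type lower bounds are known when the size of the kernel is fixed and $k$ is large compared with it~\cite{PRS,Sales}. For unrestricted kernels, the authors of~\cite{PRS} asked whether $D_r(k)$ grows as a tower whose height tends to infinity with~$r$. They also asked whether it is at least doubly exponential in $k$ for some~$r$. Both answers are positive.

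\begin{theorem}\label{t-daisy}
If $l\geq1$, $r\geq3\cdot2^l$ and $k\geq\max\{2r,800^l\}$, then
\[
D_r(k)>\exp^l\bigl(\lfloor k/400^l\rfloor-1\bigr).
\]
In particular, $D_{12}(k)\geq2^{2^{\Omega(k)}}$.
\end{theorem}

For fixed $r$ a daisy is a negligible part of the corresponding source, so this theorem does not follow from the existence of extractors. We prove it in Section~\ref{s-daisies}, using the lemmas of the next section.

\section{An extractor for sources of iterated logarithmic size}\label{s-extractor}

This section is devoted to our main result.

\begin{theorem}\label{t-main}
Let $C=2^{310}$. Let $l\geq1$, $\log^{(l)}N\leq k\leq N$ and $m=\lfloor k/C^l\rfloor$. Then there is a $2^{-m}$-extractor $F:\{0,1\}^N\to\{0,1\}^m$ for $(N,k)$-bit-fixing sources. If $k\leq\log\log N$, then $F$ is computable in time polynomial in $N$, uniformly in $k$ and $l$.
\end{theorem}

We have not optimized the constants. We may assume that $m\geq1$, and we put
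\begin{equation}\label{e-param}
L=l+1,\quad\kappa=15L,\quad K=2^\kappa,\quad q=2\kappa+3,\quad s=Km,\quad T=qm,\quad n_0=16^qs.
\end{equation}

\subsection{The condenser}\label{s-condenser}

Let $y=(y_1,\dots,y_n)$ be a sequence in a commutative ring of characteristic~$2$. Put $h=\max\{1,\lceil\log n\rceil\}$ and extend $y$ by zeros to length $2^h$. A \emph{node} of \emph{level} $\lambda\in[h]$ is an interval $\{i2^\lambda+1,\dots,(i+1)2^\lambda\}\subseteq[2^h]$. We denote the level of a node $v$ by $\lambda(v)$, and its two halves by $v_0$ and $v_1$. Any two nodes are disjoint or nested. Distinct nodes have distinct midpoints, and we order the nodes by their midpoints. Define $z(y)=(z_v)$ by
\[
z_v:=\Bigl(\sum_{p\in v_0}y_p\Bigr)\Bigl(\sum_{p\in v_1}y_p\Bigr).
\]

Now let $z=(z_v)$ be any family indexed by the nodes. Let $\pi(z)$ be the sequence of its $h$ level sums, and let $\nabla y$ be the result of both steps:
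\[
\pi(z)_i:=\sum_{\lambda(v)=i}z_v,\qquad\nabla y:=\pi(z(y)).
\]
Next put
\[
R_v:=\sum_{v'<v}z_{v'},\qquad Y_v:=z_v\sum_{v'<v,\ \lambda(v')=\lambda(v)}z_{v'}.
\]
Let $a$ and $b$ be noncommuting letters that commute with the ring, and define
\begin{equation}\label{e-G}
G(z):=\prod_v\bigl(1+Y_v(b+R_va)\bigr)=\sum_\omega G_\omega(z)\,\omega.
\end{equation}
The product is taken in increasing order of the nodes, and the sum is over words $\omega$ in $a$ and $b$. The coefficient $G_\omega$ is a homogeneous polynomial in $z$. Each $a$ in $\omega$ contributes $3$ to its degree, and each $b$ contributes $2$. Let
\[
\cG(z):=\{G_\omega(z):1\leq|\omega|\leq T\},\qquad\cF_j(y):=\bigcup_{0\leq i<j}\cG\bigl(z(\nabla^iy)\bigr).
\]
For $j\geq1$ and $z=z(y)$ we have
\begin{equation}\label{e-rec}
\cF_j(y)=\cG(z)\cup\cF_{j-1}(\pi(z)).
\end{equation}

The condenser $F_1$ maps $x\in\F^N$ to the list of the values $G_\omega(z(\nabla^ix))$, for $0\leq i<L$ and $1\leq|\omega|\leq T$. It has $M\leq L2^{T+1}$ coordinates. Each is a homogeneous polynomial in $x$ of positive degree at most
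\[
D:=3\cdot2^LT.
\]
By \eqref{e-top} and Lemma~\ref{l-fiber}, the min-entropy of $F_1$ on every $(N,k)$-bit-fixing source is controlled by $\rho(\cF_L(y))$, where $y$ is free of size $k$. We bound this quantity in the next four subsections.

\subsection{Trees}

The first lemma moves a constant fraction of the variables from the leaves of the tree to its nodes.

\begin{lemma}\label{l-tree}
Let $y$ be free of size at least $30n$. Then there are nodes $v^1<\dots<v^{2n}$, with $\lambda(v^{2i-1})\neq\lambda(v^{2i})$ for all $i\in[n]$, and a substitution into the variables $u_j,u'_j$, $j\in[2n]$, after which the following hold.
\begin{enumerate}
\item The nonzero entries of $y$ form the $2n$ triples $u_j,\ u'_j,\ u_j+u'_j$.
\item In $z(y)$ we have $z_{v^j}=u_ju'_j$ for $j\in[2n]$, and $z_v=0$ for all other nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the first $30n$ elements of the support into $6n$ groups of five consecutive elements. An interval \emph{cuts} a group $B$ if it contains some but not all elements of $B$. A node \emph{meets} $B$ if one of its halves cuts $B$. In that case $B$ has elements on both sides of the left end, the midpoint or the right end of the node. Hence a node meets at most three groups.

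Let $\tp(B)$ be the smallest node containing $B$. It meets $B$, and it contains every node that meets $B$. Say that two groups \emph{conflict} if some node $v$ meets both. Then their tops are nested, say $\tp(B)\subseteq\tp(B')$. One half of $\tp(B)$ contains an element of $B'$, because $v$ does. This half cannot contain all of $B'$, since it is smaller than $\tp(B')$. So $\tp(B)$ meets $B'$.

List the groups in nonincreasing order of the levels of their tops. By the previous paragraph, each group conflicts with at most two earlier ones. Greedy coloring with three colors therefore gives $2n$ pairwise nonconflicting groups $B_1,\dots,B_{2n}$, which we number from left to right.

Call a node \emph{suitable} for $B$ if both its halves intersect $B$ and it does not contain $B$. Every group has two suitable nodes on different levels. To see this, take three elements of $B$ in the same half of $\tp(B)$. The smallest node containing them is suitable. Two of the three lie in the same half of that node, and the smallest node containing these two is also suitable. Hence we can choose $v^j$ suitable for $B_j$ so that $\lambda(v^{2i-1})\neq\lambda(v^{2i})$. The midpoint of $v^j$ lies between two elements of $B_j$, so $v^1<\dots<v^{2n}$.

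Choose elements $p,p',p''$ of $B_j$ lying in the left half of $v^j$, in its right half, and outside $v^j$, respectively. Substitute
\[
y_p=u_j,\qquad y_{p'}=u'_j,\qquad y_{p''}=u_j+u'_j,
\]
and set all remaining entries to zero.

Each triple has sum zero, so it contributes to a factor of $z_v$ only if $v$ meets its group. Since the groups do not conflict, $z_v$ is computed from at most one triple. It can be nonzero only if both halves of $v$ contain points of that triple. There are two such nodes. One is $v^j$, where the product is $u_ju'_j$. The other separates $\{p,p'\}$ from $p''$, and there the product is $(u_j+u'_j)^2=0$.
\end{proof}

\subsection{Repeated levels}

Call a family $z$ \emph{paired of size $n$} if it is free of size $2n$ and its support $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$ satisfies $\lambda(\alpha_i)\neq\lambda(\beta_i)$ for all $i$. If such a family occupies few levels, we can control the coefficients $Y_v$ and $R_v$ in \eqref{e-G} independently.

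\begin{lemma}\label{l-levels}
Let $z$ be paired of size $13n$, and suppose that its support lies on at most $n$ levels. Then there is a substitution into the variables $u_i,u'_i,w_i$, $i\in[n]$, after which
\[
G(z)=\prod_{i=1}^n\bigl(1+u_iu'_i(b+w_ia)\bigr).
\]
Moreover, the nonzero entries of $z$ then form the $n$ triples $u_i,\ u'_i,\ u_i+u'_i$ and $n$ pairs of equal linear forms. Each triple and each pair lies on one level.
\end{lemma}

\begin{proof}
For $v$ in the support, let $v^-$ and $v^+$ be the previous and the next node of the support on the same level, if they exist. Call an index $i$ \emph{good} if $\alpha_i^+$, $\beta_i^-$ and $\beta_i^+$ exist. Each level has one first and one last node, so at least $11n$ indices are good.

A good index $i$ \emph{uses} the five distinct nodes $\alpha_i,\alpha_i^+,\beta_i^-,\beta_i,\beta_i^+$. A node $v$ can be used only by the indices of the pairs containing $v^-$, $v$ or $v^+$. Hence a good index shares a node with at most ten others, and we can choose $n$ good indices that use disjoint sets of nodes. Renumber them $1,\dots,n$ in increasing order. Substitute
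\[
z_{\beta_i^-}=u_i,\qquad z_{\beta_i}=u_i+u'_i,\qquad z_{\beta_i^+}=u'_i,\qquad z_{\alpha_i}=z_{\alpha_i^+}=\tilde w_i,
\]
and set all remaining entries to zero.

Each of these triples and pairs has sum zero and consists of consecutive support nodes of one level. Therefore, for $v$ in a triple or pair, the sum in the definition of $Y_v$ reduces to the earlier members of that triple or pair. This gives
\[
Y_{\beta_i}=(u_i+u'_i)u_i=u_iu'_i,\qquad Y_{\beta_i^+}=(u'_i)^2=0,\qquad Y_{\alpha_i^+}=\tilde w_i^2=0,
\]
and $Y_v=0$ for all other nodes. Thus $G(z)=\prod_i(1+u_iu'_i(b+R_{\beta_i}a))$.

In the original support, $\beta_i$ immediately follows $\alpha_i$ and lies on a different level. So $\alpha_i<\beta_i<\alpha_i^+$, and $\tilde w_i$ occurs exactly once in $R_{\beta_i}$. No $\tilde w_j$ with $j>i$ occurs in $R_{\beta_i}$, because $\alpha_j>\beta_i$. It follows that the forms $u_i$, $u'_i$ and $w_i:=R_{\beta_i}$, $i\in[n]$, are a basis of the linear forms. We take them as the new variables.
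\end{proof}

\subsection{Ordered products}

We now show that the coefficients of short words in an ordered product generate a large ideal. We start with a product in which $K$ letters repeat periodically. In the following definition and lemma, $K$, $s$ and $t$ are arbitrary positive integers.

Call $S\subseteq[s]$ \emph{matchable} if there is an injection $\phi:S\to[s]\setminus S$ such that $\phi(p)<p$ and $\phi(p)\equiv p\pmod K$ for all $p\in S$, and any two of the intervals $[\phi(p),p]$ are disjoint or nested.

\begin{lemma}\label{l-stack}
Let $\tau_1,\dots,\tau_K$ be noncommuting letters, with indices read modulo $K$, and let
\[
\Gamma=(1+u_1\tau_1)(1+u_2\tau_2)\cdots(1+u_s\tau_s).
\]
Let $I\subseteq\Lambda_s$ be the ideal generated by the coefficients in $\Gamma$ of the words of lengths $1,\dots,t$. Then, for every $j\leq t$, the part of $\Lambda_s/I$ of degree $j$ is spanned by the monomials $u_S$ with $S$ matchable and $|S|=j$. Every matchable set satisfies $K|S|<s$.
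\end{lemma}

The proof is a variant of the recursion in~\cite{AB,ABB}. For $K=1$, compare the Gr\"obner bases of Heged\H us and R\'onyai~\cite{HR}.

\begin{proof}
Write $S'\prec S$ if the least element of the symmetric difference of $S$ and $S'$ belongs to $S$. This is a linear order. Let $S$ be a set of size at most $t$ that is not matchable. For the first statement it suffices to find a homogeneous element of $I$ that equals $u_S$ plus monomials $u_{S'}$ with $S'\prec S$.

We define $\Lambda_s$-linear operators $O_1,\dots,O_s$ on linear combinations of words. If $p\notin S$, then $O_p$ is left multiplication by $1+u_p\tau_p$. If $p\in S$, then $O_p$ deletes the first letter of a word that begins with $\tau_p$, and maps every other word, including the empty one, to zero. Let $O=O_s\cdots O_1$, and let $f$ be the coefficient of the empty word in $O\Gamma$. It is homogeneous of degree $|S|$.

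Put $\Gamma_p=\prod_{i>p}(1+u_i\tau_i)$. We claim that for $p=0,\dots,s$,
\[
O_p\cdots O_1\Gamma=u_{S\cap[p]}\Gamma_p+\Delta_p,
\]
where every monomial $u_{S'}$ occurring in $\Delta_p$ satisfies $S'\cap[p]\prec S\cap[p]$. For $p=0$ take $\Delta_0=0$. In the induction step, the monomials of $O_p\Delta_{p-1}$ have the required property, because $O_p$ does not change their intersections with $[p-1]$. If $p\notin S$, then $O_p\Gamma_{p-1}=\Gamma_p$, since $(1+u_p\tau_p)^2=1$. If $p\in S$, then $O_p\Gamma_{p-1}=u_p\Gamma_p+O_p\Gamma_p$, and the second term does not contain $u_p$. This proves the claim. For $p=s$ it shows that $f$ equals $u_S$ plus smaller monomials.

Write $\Gamma=\sum_\omega\Gamma^\omega\omega$. Then $f=\sum_\omega c_\omega\Gamma^\omega$, where $c_\omega\in\Lambda_s$ is the coefficient of the empty word in $O\omega$. Only $|S|$ letters are deleted, so $c_\omega=0$ if $|\omega|>|S|$. Now let $\omega$ be empty. A nonzero term in the expansion of $c_\omega$ describes a stack that starts and ends empty. The letter $\tau_p$ is pushed at some times $p\notin S$, and the letter $\tau_p$ is popped at every time $p\in S$. Assigning to each pop the time of the corresponding push shows that $S$ is matchable. So there is no such term, and $f\in I$.

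For the last statement, we show by induction that an interval $[\phi(p),p]$ containing $j$ of the intervals, itself included, satisfies $p-\phi(p)\geq Kj$. The maximal intervals properly inside it are disjoint, so the induction hypothesis gives $p-\phi(p)>K(j-1)$. The left side is divisible by $K$, and the bound follows. Summing over the maximal intervals in $[s]$ gives $K|S|<s$.
\end{proof}

We return to the parameters \eqref{e-param}. Lemma~\ref{l-levels} supplies only two letters. We obtain $K$ letters from commutators, using the identity that underlies the Magnus expansion~\cite[Chapter~5]{MKS}. The point is that the length $q$ of these commutators is only logarithmic in $K$.

\begin{lemma}\label{l-amplify}
Let $\cG\subseteq\Lambda_{2n_0}$ consist of the coefficients of the words of lengths $1,\dots,T$ in
\[
\prod_{i=1}^{n_0}\bigl(1+u_i(b+w_ia)\bigr),
\]
where the $u_i$ and $w_i$ are distinct variables. Then $\rho(\cG)\leq2\cdot2^{-s/16}$.
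\end{lemma}

\begin{proof}
The \emph{brackets} of length $1$ are $a$ and $b$. If $P$ and $Q$ are brackets of lengths $i$ and $j$, then $[P,Q]=PQ+QP$ is a bracket of length $i+j$.

We first show that, for each bracket $P$ of length $j$, a substitution turns a block of $4^j$ consecutive factors into $1+UP$, where $U$ is a monomial of degree between $1$ and $2j$. Unused factors are made equal to $1$ by setting their variables to zero. For $b$ we use one factor $1+ub$. For $a$ we use two factors:
\[
\bigl(1+u(b+wa)\bigr)(1+ub)=1+uwa.
\]
Given blocks for $P$ and $Q$ in disjoint sets of variables, we use each of them twice:
\[
(1+UP)(1+U'Q)(1+UP)(1+U'Q)=1+UU'[P,Q].
\]
This takes $2(4^i+4^j)\leq4^{i+j}$ factors. Every new variable is the image of an old one, so the homomorphism is surjective.

Next we find $K$ linearly independent brackets of length $q$. Order words of equal length alphabetically. Suppose that the first word occurring in $P$ is $\omega$, and that $\omega$ begins with $aa$. No word of $bP$ or $(ab+ba)P$ begins with $aa$. So the first words of $[P,b]$ and $[P,[a,b]]$ are $\omega b$ and $\omega ab$. Start with $[a,[a,b]]=aab+baa$ and apply $\kappa$ operations, each of which is
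\[
P\mapsto[[P,b],b]\qquad\text{or}\qquad P\mapsto[P,[a,b]].
\]
We obtain $K=2^\kappa$ brackets $P_1,\dots,P_K$ of length $q$ with distinct first words. For every $j$, the $K^j$ products of $j$ of these brackets also have distinct first words, so they are linearly independent. We read the indices of the $P_p$ modulo $K$.

Divide the $n_0=16^qs$ factors into $s$ consecutive runs, each consisting of $4^q$ blocks of $4^q$ factors. Turn each block of the $p$-th run into $1+UP_p$, with new variables for every block, and apply Lemmas~\ref{l-subst} and~\ref{l-monomials}. Each monomial $U$ survives with probability at least $2^{1-2q}$. So the runs contain a survivor independently, each with probability at least $1-e^{-2}>1/2$. Except with probability $e^{-s/16}$, the set $J\subseteq[s]$ of such runs has size at least $s/4$. In that case keep one survivor in each run of $J$ and set the others to zero. The product becomes
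\[
\prod_{p\in J}(1+u_pP_p).
\]

By the linear independence above, the coefficient of a word of length $j\leq m$ in $\prod_{p\in J}(1+u_p\tau_p)$ is an $\F$-linear combination of coefficients of words of length $qj\leq T$ in our product. Apply Lemma~\ref{l-stack} with $t=m$, and then set $u_p=0$ for $p\notin J$. Since $s=Km$, no set of size $m$ is matchable. Hence our ideal contains all monomials of degree $m$, and the quotient has dimension at most
\[
\binom s{\leq m}\leq(eK)^m\leq2^{s/8}.
\]
Altogether $\rho(\cG)\leq e^{-s/16}+2^{-s/4}2^{s/8}\leq2\cdot2^{-s/16}$.
\end{proof}

\subsection{The entropy of the condenser}

\begin{lemma}\label{l-entropy}
Let $j\geq0$. Suppose that $y$ is free of size at least $2^{14j}n_0$ and that $\nabla^jy$ has length less than $n_0$. Then $\rho(\cF_j(y))\leq(j+3)2^{-s/16}$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the assumptions contradict each other. Let $j\geq1$ and $n=2^{14(j-1)}n_0$. Since $2^{14}\geq30\cdot416$, Lemma~\ref{l-tree} gives a substitution after which $z(y)$ consists of disjoint quadratic monomials on $416n$ pairs of nodes.

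By \eqref{e-rec}, all members of $\cF_j(y)$ are polynomials in $z(y)$, so Lemma~\ref{l-monomials} applies. Both monomials of a pair survive with probability $1/4$. Except with probability $e^{-13n}$, at least $52n$ pairs survive entirely. Keep $52n$ of them and set the other variables to zero. By Lemma~\ref{l-subst}, it remains to bound
\[
\rho^*:=\rho\bigl(\cG(z)\cup\cF_{j-1}(\pi(z))\bigr)
\]
for an arbitrary $z$ that is paired of size $52n$.

\medskip\noindent\textbf{Case 1.} The support of $z$ lies on more than $4n$ levels. Keep $n$ nodes on different levels and set the other variables to zero. Then $\pi(z)$ is free of size $n$, and it has the same length as $\nabla y$. The induction hypothesis gives $\rho^*\leq(j+2)2^{-s/16}$.

\medskip\noindent\textbf{Case 2.} The support of $z$ lies on at most $4n$ levels. Lemma~\ref{l-levels} turns $G(z)$ into
\[
\prod_{i=1}^{4n}\bigl(1+u_iu'_i(b+w_ia)\bigr).
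\]
Apply Lemma~\ref{l-monomials} to $\cG(z)$ with the monomials $u_iu'_i$ and $w_i$. All the $w_i$ survive. Except with probability $e^{-n/4}$, at least $n\geq n_0$ of the $u_iu'_i$ survive. Keep $n_0$ of the corresponding factors and set the other variables to zero. Lemma~\ref{l-amplify} gives
\[
\rho^*\leq e^{-n/4}+2\cdot2^{-s/16}\leq3\cdot2^{-s/16}.
\]

\medskip
In both cases $\rho^*\leq(j+2)2^{-s/16}$. Adding $e^{-13n}\leq2^{-s/16}$ completes the induction.
\end{proof}

\subsection{The extractor}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $X$ be an $(N,k)$-bit-fixing source whose random bits lie in $V$, and let $y$ be the free sequence of length $N$ with support $V$. We check the assumptions of Lemma~\ref{l-entropy} for $j=L$. Since $2\leq L\leq2l$,
\[
2^{14L}n_0=2^{149L+12}m\leq2^{155L}m\leq C^lm\leq k.
\]
Since $N\leq\exp^l(k)$, the sequence $\nabla^ly$ has length at most $k$. Also $k<2C^lm$. So $\nabla^Ly$ has length at most
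\[
\lceil\log k\rceil\leq310l+2+\log m<2^{135L+12}m=n_0.
\]
Put $H=s/32$. Lemma~\ref{l-entropy} gives $\rho(\cF_L(y))\leq(L+3)2^{-s/16}\leq2^{-H}$. By \eqref{e-top} and Lemma~\ref{l-fiber}, every fiber of $F_1$ contains at most a $2^{-H}$ fraction of the support of $X$. Thus $F_1(X)$ has min-entropy at least $H$.

Consider all maps $\{0,1\}^k\to\{0,1\}^M$ whose coordinates are polynomials of degree at most $D$. Let $\cX$ consist of the images of the uniform distribution under these maps that have min-entropy at least $H$. Then $F_1(X)\in\cX$ for every source $X$, and
\[
|\cX|\leq2^E,\qquad\text{where }E=M\binom k{\leq D}.
\]
We have $q\leq32L$, $D=3\cdot2^Lqm\leq k$, and $ek/D\leq C^l$. Hence
\begin{align*}
\log E&\leq(\log L+qm+1)+3\cdot2^Lqm\cdot310l\\
&\leq33Lm+29760\,L^22^Lm\ \leq\ 2^{15+3L}m\ \leq\ 2^{15L-6}m\ =\ H/2.
\end{align*}
Moreover $H=Km/32\geq8m$. By Lemma~\ref{l-random}, $\cX$ has a $2^{-m}$-extractor $F_2:\{0,1\}^M\to\{0,1\}^m$. The required extractor is $F=F_2\circ F_1$.

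Finally, let $k\leq\log\log N$. The bits $z_v$, $R_v$ and $Y_v$ at each of the $L\leq k$ stages are computable in polynomial time. We evaluate the product \eqref{e-G} one factor at a time, keeping only the words of length at most $T$. There are fewer than $2^{T+1}\leq2\log N$ such words, since $T\leq k$. So $F_1$ is computable in polynomial time. Since $H\leq k/2$, each of $M$, $E$ and $2^m$ is at most $2^{H/2}\leq(\log N)^{1/4}$. We can therefore list $\cX$, and find $F_2$ by Lemma~\ref{l-random}, in time $N^{o(1)}$.
\end{proof}

\section{Lower bounds on the Ramsey numbers of daisies}\label{s-daisies}

In this section we prove Theorem~\ref{t-daisy}. We use the maps $z$, $\pi$, $\nabla$ and $G$ of Section~\ref{s-condenser}, but not the parameters \eqref{e-param}. Define $Q_0:=0$ and
\[
Q_j(y):=G_{a^t}(z(y))+Q_{j-1}(\nabla y),\qquad\text{where }t=2^{j-1}.
\]
For $j\geq1$, the polynomial $Q_j$ is homogeneous of degree $3\cdot2^j$. Our coloring will be $Q_l$.

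Let $E_i(y)$ be the $i$-th elementary symmetric polynomial in the entries of $y$, so that $\prod_p(1+y_p\xi)=\sum_iE_i(y)\xi^i$ for an indeterminate $\xi$. For linear forms $u$ and $u'$ we have
\begin{equation}\label{e-sym}
(1+u\xi)(1+u'\xi)(1+(u+u')\xi)=1+uu'\xi^2,\qquad(1+u\xi)^2=1.
\end{equation}

\begin{lemma}\label{l-nonsym}
Let $j\geq0$ and $n_1\geq2^j$. Suppose that $y$ is free of size at least $400^jn_1$ and that $\nabla^jy$ has length less than $n_1$. Then $Q_j(y)\notin(E_i(y):i\geq1)$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the assumptions contradict each other. Let $j\geq1$, $t=2^{j-1}$ and $n=400^{j-1}n_1$. Substitutions preserve ideal membership, so we may apply them freely.

Apply Lemma~\ref{l-tree} with $13n$ in place of $n$. By \eqref{e-sym}, afterwards $\prod_p(1+y_p\xi)=\prod_v(1+z_v\xi^2)$. So the $E_i(y)$ and the $E_i(z(y))$ generate the same ideal. By the second part of Lemma~\ref{l-monomials}, it suffices to show that
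\[
G_{a^t}(z)+Q_{j-1}(\pi(z))\notin(E_i(z):i\geq1)
\]
whenever $z$ is paired of size $13n$.

Suppose that the support of $z$ lies on more than $n$ levels. Keep $n$ nodes on different levels and set the other variables to zero. Then all $Y_v$ vanish, so $G_{a^t}(z)=0$. Also $E_i(z)=E_i(\pi(z))$, and $\pi(z)$ is free of size $n$. The induction hypothesis applies.

Otherwise apply Lemma~\ref{l-levels}. All level sums become zero, so $Q_{j-1}(\pi(z))=0$. By \eqref{e-sym}, we have $\prod_v(1+z_v\xi)=\prod_{i\leq n}(1+u_iu'_i\xi^2)$. Note that $n\geq2t$. For $i\leq t$ substitute
\[
u_{2i}=u_{2i-1},\qquad u'_{2i}=u'_{2i-1},\qquad w_{2i}=0,
\]
and set all variables with indices above $2t$ to zero. Then $E_i(z)=0$ for all $i\geq1$, while
\[
G(z)=\prod_{i=1}^t\bigl(1+u_{2i-1}u'_{2i-1}w_{2i-1}a\bigr).
\]
The coefficient of $a^t$ in this product is a nonzero monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-daisy}]
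Let $n_1=\lfloor k/400^l\rfloor\geq2^l$ and $N=\exp^l(n_1-1)$. Color $x\in\{0,1\}^N$ by $Q_l(x)\in\F$. Suppose that the $(r,k)$-daisy given by $U$ and $V$ is monochromatic. Let $y$ be free with support $V$. The sequence $\nabla^ly$ has length $n_1-1$, so Lemma~\ref{l-nonsym} applies with $j=l$.

Let $I\subseteq\Lambda_k$ be generated by $E_1(y),\dots,E_r(y)$ and all monomials of degree $r+1$. We use Lemma~\ref{l-stack} with $K=1$, $s=k$ and $t=r$. If $S$ is matchable, then at most half of the elements of any initial segment of $[k]$ lie in $S$. By the ballot theorem, there are $\binom ki-\binom k{i-1}$ sets of size $i\leq k/2$ with this property. Summing over $i\leq r$ gives
\[
\dim\Lambda_k/I\leq\binom kr.
\]
The polynomial $Q_l(y)$ is homogeneous of degree $3\cdot2^l\leq r$, so Lemma~\ref{l-nonsym} implies $Q_l(y)\notin I$. Hence
\[
\dim\Lambda_k/\bigl(I+(Q_l(y))\bigr)<\binom kr.
\]

Now fix the bits in $U$ to $1$ and the other bits outside $V$ to $0$. Let $Z\subseteq\{0,1\}^V$ be the set of strings with exactly $r$ ones. The restriction of $Q_l$, the elementary symmetric polynomials, and the monomials of degree $r+1$ are all constant on $Z$. By \eqref{e-top} and Lemma~\ref{l-fiber}, we get $|Z|<\binom kr$, a contradiction.
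\end{proof}

\section{Conclusions and open problems}

For every fixed $l$, a positive fraction of the entropy can be extracted from bit-fixing sources with $k\geq\log^{(l)}N$, just as from zero-fixing sources. We have not determined the best fraction. The upper bound in~\cite{PR} forces a loss of only about $l$ bits, while we extract $k/C^l$ bits. Each application of $\nabla$ costs us a constant factor. Can one extract $k/l^{O(1)}$ bits? This would give $k^{\Omega(1)}$ bits already for $k$ polynomial in $\log^*N$.

For daisies, the height of the tower now lies between $\log r-O(1)$ and $r-1$. The logarithm appears because $\nabla$ doubles the degree. A step that increased the degree only by a constant might give height linear in~$r$.

Finally, our condenser is explicit, but the second stage is found by a search. A direct construction of that stage might yield polynomial time extractors with $\Omega(k)$ output bits for $k$ between $\log\log N$ and $\log N$.

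\begin{thebibliography}{99}

\bibitem{ABB} J.-C. Aval, F. Bergeron and N. Bergeron, Ideals of quasi-symmetric functions and super-covariant polynomials for $S_n$, \emph{Adv. Math.} 181 (2004); arXiv:math/0202071.

\bibitem{AB} J.-C. Aval and N. Bergeron, Catalan paths, quasi-symmetric functions and super-harmonic spaces, arXiv:math/0109147.

\bibitem{BLM} B. Bollob\'as, I. Leader and C. Malvenuto, Daisies and other Tur\'an problems, \emph{Combin. Probab. Comput.} 20 (2011).

\bibitem{CGH} B. Chor, O. Goldreich, J. H\aa stad, J. Friedman, S. Rudich and R. Smolensky, The bit extraction problem or $t$-resilient functions, \emph{Proc. FOCS}, 1985.

\bibitem{CS} G. Cohen and I. Shinkar, Zero-fixing extractors for sub-logarithmic entropy, \emph{Proc. ICALP}, 2015; ECCC TR14-160.

\bibitem{DF} D. Doron and O. Fridman, Bit-fixing extractors for almost-logarithmic entropy, \emph{Proc. APPROX/RANDOM}, 2025; ECCC TR25-012.

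\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965).

\bibitem{GRS} A. Gabizon, R. Raz and R. Shaltiel, Deterministic extractors for bit-fixing sources by obtaining an independent seed, \emph{SIAM J. Comput.} 36 (2006).

\bibitem{GrRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{HR} G. Heged\H us and L. R\'onyai, Gr\"obner bases for complete uniform families, \emph{J. Algebraic Combin.} 17 (2003).

\bibitem{KZ} J. Kamp and D. Zuckerman, Deterministic extractors for bit-fixing sources and exposure-resilient cryptography, \emph{SIAM J. Comput.} 36 (2007).

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, Extractors for small zero-fixing sources, \emph{Combinatorica} 42 (2022); arXiv:1904.07949.

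\bibitem{PR2} P. Pudl\'ak and V. R\"odl, Colorings of $k$-sets with low discrepancy on small sets, arXiv:2402.05286.

\bibitem{PRS} P. Pudl\'ak, V. R\"odl and M. Sales, On the Ramsey numbers of daisies I, arXiv:2211.10377.

\bibitem{Rao} A. Rao, Extractors for low-weight affine sources, \emph{Proc. CCC}, 2009.

\bibitem{Sales} M. Sales, On the Ramsey numbers of daisies II, arXiv:2211.10385.

\bibitem{Smo} R. Smolensky, On representations by low-degree polynomials, \emph{Proc. FOCS}, 1993.

\end{thebibliography}

\end{document}
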